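\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipb}{\operatorname{Lip}_{\mathrm b}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\Leb}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cur}[1]{\mathopen{[\![}#1\mathclose{]\!]}}

\title[Convex fillings by integration by parts]
{Rigidity of Euclidean Convex Fillings by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
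\subjclass[2020]{49Q15, 53C23}
\keywords{Metric currents, filling rigidity, convex bodies, derivations}

\begin{document}
\begin{abstract}
We give a short proof of Jiang's theorem that a convex body in $\R^n$ is
the only integral current filling of its boundary with least
Ambrosio--Kirchheim mass. From the theory of currents we use only the
definitions and the product, chain and locality rules. No slicing,
decomposition into curves, or Lipschitz-volume rigidity theorem is
needed. The argument covers all $n\ge1$ at once and does not require the
filling to be compact.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}
A space is a minimal filling, in the sense of Gromov \cite{Gromov}, if
its volume cannot be lowered without shortening some distance between
boundary points. The associated rigidity problem is to show that no
other filling has the same volume. For nearly flat Riemannian metrics,
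both minimality and rigidity are due to Burago--Ivanov \cite{BI}.

Basso--Creutz--Soultanis \cite{BCS} studied these questions for a convex
body $C\subset\R^n$ among the integral current spaces of
Sormani--Wenger \cite{SW}, which are built on the metric currents of
Ambrosio--Kirchheim \cite{AK}. They showed that every filling $T$ has
Ambrosio--Kirchheim mass $\M(T)\ge\Leb^n(C)$ \cite[Lemma~6.1]{BCS}.
They obtained rigidity for the larger inscribed Riemannian mass
\cite[Theorem~1.1]{BCS} and left it open for $\M$. Their main tool is a
Lipschitz-volume rigidity theorem \cite[Theorem~1.2]{BCS}, which gives
conditions for a $1$-Lipschitz map into $\R^n$ to be an isometry.
Del Nin--Perales \cite{DNP} found a similar theorem independently, and
Z\"ust \cite{Zust} extended both to a class of Lipschitz manifold
targets. All three proofs use slicing.

Jiang \cite[Theorem~1.1]{Jiang} recently proved rigidity for $\M$ when
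the filling is compact. That proof slices $T$ into one-dimensional
currents and recognizes them as geodesics by the decomposition theorem
of \cite{BDNP}. Estimates along these geodesics produce a $1$-Lipschitz
map to $\R^n$. An appeal to \cite[Theorem~1.2]{BCS}, whose proof is a
second slicing argument, shows that this map is an isometry. In this
note we replace each of the two slicing arguments by one integration by
parts.

Throughout, $n\ge1$ and $C\subset\R^n$ is compact and convex with
nonempty interior. Both $C$ and $\partial C$ carry the restriction of
the Euclidean distance. We write $\cur C$ for the positively oriented
current of $C$, and $\cur{\partial C}$ for its boundary. The remaining
notation is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a complete metric space and $T\in\I_n(X)$ a current with
$\spt T=X$. If an isometric embedding $\iota:\partial C\to X$ satisfies
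\begin{equation}\label{eq:hyp}
 \partial T=\iota_\#\cur{\partial C}\qquad\text{and}\qquad
 \M(T)=\Leb^n(C),
\end{equation}
then it is the restriction of an isometry $I$ of $C$ onto $X$, and
$I_\#\cur C=T$.
\end{theorem}

For compact $X$ this is Jiang's theorem. As stated, it applies to the
completion of any integral current space, which is the generality of
the question in \cite{BCS}.

The proof runs as follows. For each positive orthonormal frame $B$, we
extend $\iota^{-1}$ coordinate by coordinate to a map $F_B:X\to\R^n$.
The current $T$ defines partial derivatives on $X$, and by mass equality
they act on functions of $F_B$ like the Euclidean ones. A first
integration by parts gives $\|F_{B'}-F_B\|_{L^1}=O(|B'-B|^2)$. Hence
$F=F_B$ is independent of $B$, and so is $1$-Lipschitz. By integrality,
every bounded $1$-Lipschitz function on $X$ has the form $\bar g\circ F$
almost everywhere. A second integration by parts shows that $\bar g$ is
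$1$-Lipschitz, so $F$ cannot decrease distances.

Several ideas come from earlier work. The plan of comparing scalar
extensions up to a quadratic error, and removing the error by
subdivision, is Jiang's \cite[Propositions~4.2 and~4.3]{Jiang}. Our
Lemma~\ref{lem:quadratic} is an $L^1$ version of Jiang's angular
estimate, with a different proof. The partial derivatives are
derivations in the sense of Weaver \cite{Weaver}; see \cite{Schioppa}
for their relation to currents. Lemma~\ref{lem:factor} is a form of the
essential injectivity found in \cite{BCS,DNP,Zust}. The device of
differentiating the density of $F_\#(T\llcorner g)$ goes back to
\cite[Section~7]{AK}. Z\"ust \cite[Proposition~3.1]{Zust} combines it
with maximal functions to get a local bi-Lipschitz bound. Here we
estimate one direction at a time, which gives the constant $1$ directly.
None of these results is used in the proof.

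Section~\ref{sec:prelim} lists the facts we need about currents.
Section~\ref{sec:derivatives} introduces the partial derivatives,
Section~\ref{sec:frames} constructs $F$, and Section~\ref{sec:proof}
shows that $F$ is an isometry.

\section{Preliminaries on metric currents}\label{sec:prelim}
Let $\Lipb(X)$ be the space of bounded Lipschitz functions on a complete
metric space $X$. An $n$-current $T$ on $X$ is a multilinear functional
$T(a,q)=T(a,q_1,\ldots,q_n)$ of $a\in\Lipb(X)$ and Lipschitz functions
$q_j$, subject to the axioms of \cite[Section~3]{AK}. Its mass measure
$\|T\|$ is the smallest finite Borel measure with
\begin{equation}\label{eq:mass}
 |T(a,q)|\le\Lip(q_1)\cdots\Lip(q_n)\int_X|a|\,d\|T\|.
\end{equation}
This bound extends $T$ to all $a\in L^1(\|T\|)$. One sets
$\M(T)=\|T\|(X)$ and $\spt T=\spt\|T\|$. Boundary, pushforward by a
Lipschitz map $F$, and restriction to a Borel set $A$ are given by
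\begin{gather*}
 \partial T(q_1,\ldots,q_n)=T(1,q_1,\ldots,q_n),\\
 F_\#T(a,q)=T(a\circ F,q\circ F),\qquad
 (T\llcorner A)(a,q)=T(\one_Aa,q).
\end{gather*}
A function $\theta\in L^1(\R^n)$ defines the current
$\cur\theta(a,q)=\int\theta a\det\nabla q\,d\Leb^n$, and
$\cur C=\cur{\one_C}$. As usual, $\cur{\partial C}$ is regarded as a
current on $\partial C$. It is evaluated by applying $\partial\cur C$ to
arbitrary Lipschitz extensions of its arguments.

Every current obeys the following product, chain and locality rules
\cite[Theorem~3.5]{AK}. Let $f,g\in\Lipb(X)$, let $a$ be a bounded Borel
function, and let $\Psi\in C^1(\R^n,\R^n)$ have bounded gradient. Then
\begin{align}
 T(1,fg,q_2,\ldots,q_n)
 &=T(f,g,q_2,\ldots,q_n)+T(g,f,q_2,\ldots,q_n),\label{eq:product}\\
 T(a,\Psi\circ q)
 &=T\bigl(a\,(\det\nabla\Psi)\circ q,\;q\bigr),\label{eq:chain}\\
 T(a,q)&=0\quad\text{if some $q_j$ is constant on }\{a\ne0\}.
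 \label{eq:local}
\end{align}
By \eqref{eq:chain}, $T$ is alternating in the $q_j$. The product rule
therefore holds in each of the last $n$ places.

The class $\I_n(X)$ of integral currents consists of the
integer-rectifiable currents whose boundary has finite mass. We need
only one property of such a current $T$, and it is part of the
definition of integer rectifiability \cite[Definition~4.2]{AK}: for
every Lipschitz map $F:X\to\R^n$ and every open set $A\subset X$,
\begin{equation}\label{eq:integer}
 F_\#(T\llcorner A)=\cur\theta
 \quad\text{for some integer-valued }\theta\in L^1(\R^n).
\end{equation}

\section{Mass equality and partial derivatives}\label{sec:derivatives}
From now on we assume the hypotheses of Theorem~\ref{thm:main} and put
$\mu=\|T\|$ and $R=\max_{z\in C}|z|$. Because $\spt\mu=X$, continuous
functions that agree $\mu$-almost everywhere are equal. Written out, the
boundary condition in \eqref{eq:hyp} says that
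\begin{equation}\label{eq:stokes}
 T(1,q_1,\ldots,q_n)=\int_C\det(\nabla\phi_1,\ldots,\nabla\phi_n)\,d\Leb^n
\end{equation}
whenever $q_j\in\Lipb(X)$ and $\phi_j\in\Lipb(C)$ satisfy
$q_j\circ\iota=\phi_j|_{\partial C}$.

For each unit vector $v\in\R^n$, choose a function $u_v$ on $X$ with
\[
 \Lip(u_v)\le1,\qquad |u_v|\le R,\qquad
 u_v(\iota(z))=v\cdot z\quad(z\in\partial C).
\]
For instance, truncate at $\pm R$ the extension
$x\mapsto\min_{z\in\partial C}\{v\cdot z+d(x,\iota(z))\}$ of McShane
\cite{McShane}. By a \emph{frame} we mean a matrix $B\in\SO(n)$, with
columns $b_1,\ldots,b_n$. It determines a bounded Lipschitz map
\[
 F_B=\sum_{j=1}^n u_{b_j}b_j:X\to\R^n,
 \qquad F_B\circ\iota=\id_{\partial C}.
\]

Fix a frame $B$ and one of its columns $b=b_j$. For $f\in\Lipb(X)$, the
bound \eqref{eq:mass} and the duality $L^1(\mu)^*=L^\infty(\mu)$ give a
unique $Df\in L^\infty(\mu)$ such that
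\begin{equation}\label{eq:D}
 \int_X a\,Df\,d\mu
 =T(a,u_{b_1},\ldots,u_{b_{j-1}},f,u_{b_{j+1}},\ldots,u_{b_n})
 \qquad(a\in L^1(\mu)).
\end{equation}
We call the linear operator $D$ the \emph{partial derivative} associated
with $(B,b)$. On $\R^n$ we write $\partial_b=b\cdot\nabla$.

\begin{lemma}\label{lem:D}
The following hold for $f,g\in\Lipb(X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{D:bound} $|Df|\le\Lip(f)$ and $\bigl|D|f|\bigr|=|Df|$ almost
everywhere.
\item\label{D:mean} If $\phi\in\Lipb(C)$ and
$f\circ\iota=\phi|_{\partial C}$, then
$\int_XDf\,d\mu=\int_C\partial_b\phi\,d\Leb^n$.
\item\label{D:parts} If $f\circ\iota=0$, then
$\int_Xf\,Dg\,d\mu=-\int_Xg\,Df\,d\mu$.
\item\label{D:one} $Du_b=1$. Equivalently,
$T(a,u_{b_1},\ldots,u_{b_n})=\int_Xa\,d\mu$ for all $a\in L^1(\mu)$.
\item\label{D:chain} If $\psi\in C^1(\R^n)$ has bounded gradient, then
$D(\psi\circ F_B)=(\partial_b\psi)\circ F_B$.
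\end{enumerate}
\end{lemma}
\begin{proof}
\ref{D:bound} The inequality is \eqref{eq:mass}. By \eqref{eq:local},
$D(|f|-f)=0$ almost everywhere on $\{f\ge0\}$, and $D(|f|+f)=0$ almost
everywhere on $\{f\le0\}$.

\ref{D:mean} Use \eqref{eq:stokes} with $\phi_j=\phi$ and
$\phi_i(z)=b_i\cdot z$ for $i\ne j$. Since $B\in\SO(n)$, the determinant
equals $\partial_b\phi$.

\ref{D:parts} By \eqref{eq:product},
$\int(f\,Dg+g\,Df)\,d\mu=\int D(fg)\,d\mu$. This vanishes by
\ref{D:mean} with $\phi=0$.

\ref{D:one} We have $Du_b\le1$ by \ref{D:bound}, while \ref{D:mean} and
mass equality give $\int Du_b\,d\mu=\Leb^n(C)=\mu(X)$.

\ref{D:chain} Let $\Psi:\R^n\to\R^n$ replace the $j$th coordinate of $y$
by $\psi(By)$ and keep the others. Then
$\det\nabla\Psi(y)=(\partial_b\psi)(By)$. For
$q=(u_{b_1},\ldots,u_{b_n})$ we have $Bq=F_B$. So \eqref{eq:chain} and
\ref{D:one} give, for every bounded Borel function $a$,
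\[
 \int_Xa\,D(\psi\circ F_B)\,d\mu=T(a,\Psi\circ q)
 =\int_Xa\,(\partial_b\psi)\circ F_B\,d\mu.\qedhere
\]
\end{proof}

\section{Scalar extensions and independence of the frame}\label{sec:frames}
The functions $u_v$ and $v\cdot F_B$ have the same boundary values. Our
first integration by parts bounds their difference.

\begin{lemma}\label{lem:quadratic}
If $b$ is a column of a frame $B$ and $v$ is a unit vector, then
\[
 \int_X|u_v-v\cdot F_B|\,d\mu\le R\,\mu(X)\,|v-b|^2.
\]
\end{lemma}
\begin{proof}
Let $D$ be associated with $(B,b)$ and set $h=u_v-v\cdot F_B$, so that
$h\circ\iota=0$. Parts \ref{D:bound}, \ref{D:chain} and \ref{D:mean} of
Lemma~\ref{lem:D} give
\[
 Dh=Du_v-v\cdot b\le1-v\cdot b=\tfrac12|v-b|^2,
 \qquad \int_XDh\,d\mu=0.
\]
Hence $\int|Dh|\,d\mu=2\int(Dh)^+\,d\mu\le\mu(X)|v-b|^2$. By parts
\ref{D:one}, \ref{D:parts} and \ref{D:bound},
\[
 \int_X|h|\,d\mu=\int_X|h|\,Du_b\,d\mu=-\int_Xu_b\,D|h|\,d\mu
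 \le R\int_X|Dh|\,d\mu.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:F}
The map $F=F_B$ is the same for all frames $B$, and it is $1$-Lipschitz.
\end{proposition}
\begin{proof}
For frames $B$ and $B'$, expansion in the basis $b_1',\ldots,b_n'$ gives
\[
 F_{B'}-F_B=\sum_{j=1}^n(u_{b_j'}-b_j'\cdot F_B)\,b_j'.
\]
Apply Lemma~\ref{lem:quadratic} with $v=b_j'$ and $b=b_j$, and sum over
$j$. In the Euclidean norm on matrices, the result is
\[
 \|F_{B'}-F_B\|_{L^1(\mu)}\le R\,\mu(X)\,|B'-B|^2.
\]
Now join $B$ to $B'$ by a path in $\SO(n)$ of finite length $\ell$, and
cut it into $N$ arcs of equal length. Using the last estimate on each
arc, we get $\|F_{B'}-F_B\|_{L^1(\mu)}\le R\,\mu(X)\,\ell^2/N$. Since
$N$ is arbitrary, $F_{B'}=F_B$ almost everywhere, and thus everywhere.

Given $x,x'\in X$, choose a frame with $F(x)-F(x')\in\R b_1$. Then
\[
 |F(x)-F(x')|=|u_{b_1}(x)-u_{b_1}(x')|\le d(x,x').\qedhere
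\]
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proof}
It remains to invert $F$. We first transfer functions from $X$ to $C$.
This is the only step that uses integrality.

\begin{lemma}\label{lem:factor}
We have $F_\#\mu=\Leb^n\llcorner C$ and $F_\#T=\cur C$. Moreover, every
bounded continuous function $g\ge0$ on $X$ agrees $\mu$-almost
everywhere with $\bar g\circ F$ for some bounded Borel function $\bar g$
on $\R^n$.
\end{lemma}
\begin{proof}
Let $D$ be associated with any pair $(B,b)$. For
$\eta\in C_c^\infty(\R^n)$, the smooth function
$\psi(z)=\int_{-\infty}^0\eta(z+sb)\,ds$ has bounded gradient and
satisfies $\partial_b\psi=\eta$. By Lemma~\ref{lem:D}\ref{D:chain} and
\ref{D:mean},
\[
 \int_X\eta\circ F\,d\mu=\int_XD(\psi\circ F)\,d\mu=\int_C\eta\,d\Leb^n.
\]
Thus $F_\#\mu=\Leb^n\llcorner C$.

Let $A\subset X$ be open and take $\theta$ from \eqref{eq:integer}. The
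standard frame gives $F=(u_{e_1},\ldots,u_{e_n})$. Evaluating
\eqref{eq:integer} on $(\eta,\id_{\R^n})$ and using
Lemma~\ref{lem:D}\ref{D:one}, we find
$\int\eta\theta\,d\Leb^n=\int_A\eta\circ F\,d\mu$. Therefore
\[
 0\le\theta\Leb^n=F_\#(\mu\llcorner A)\le\Leb^n\llcorner C.
\]
For $A=X$ the last inequality is an equality, so $F_\#T=\cur C$. For
general $A$, the integer-valued function $\theta$ must equal $\one_E$
almost everywhere, for some Borel set $E\subset C$. The three sets $A$,
$F^{-1}(E)$ and $A\cap F^{-1}(E)$ then all have $\mu$-measure
$\Leb^n(E)$. Hence $\one_A=\one_E\circ F$ almost everywhere.

For each rational $t\in[0,\sup g]$, let $E_t$ be the set obtained in
this way from $A=\{g>t\}$. Since $g=\sup_tt\one_{\{g>t\}}$, we may take
$\bar g=\sup_tt\one_{E_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F$ is continuous and $\spt\mu=X$, the closure of $F(X)$ is
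$\spt F_\#\mu$, which is $C$ by Lemma~\ref{lem:factor}.

Fix $x,x'\in X$. The function $g=\min\{d(x,\cdot),d(x,x')\}$ is bounded
and $1$-Lipschitz; let $\bar g$ be given by Lemma~\ref{lem:factor}. Let
$D$ be associated with a pair $(B,b)$, and let
$\psi\in C_c^\infty(\operatorname{int}C)$. Then
$\psi\circ F\circ\iota=0$. As $F=F_B$,
Lemma~\ref{lem:D}\ref{D:chain} and \ref{D:parts} give
\[
 \int_C\bar g\,\partial_b\psi\,d\Leb^n
 =\int_Xg\,D(\psi\circ F)\,d\mu
 =-\int_X(\psi\circ F)\,Dg\,d\mu.
\]
Because $|Dg|\le1$ and $F_\#\mu=\Leb^n\llcorner C$, it follows that
\begin{equation}\label{eq:weak}
 \left|\int_C\bar g\,\partial_b\psi\,d\Leb^n\right|
 \le\int_C|\psi|\,d\Leb^n.
\end{equation}

Up to sign, every unit vector is a column of a frame, so \eqref{eq:weak}
holds for all unit vectors $b$. Take for $\psi$ the translates of a
standard mollifier $\rho_\varepsilon$. This gives
$|\nabla(\bar g*\rho_\varepsilon)|\le1$ on the convex set
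$\{z\in C:\operatorname{dist}(z,\partial C)>\varepsilon\}$. Letting
$\varepsilon\to0$, we see that $\bar g$ is $1$-Lipschitz on its Lebesgue
points in $\operatorname{int}C$. It therefore agrees almost everywhere
on $C$ with a $1$-Lipschitz function $G:C\to\R$. Then $g=G\circ F$ holds
$\mu$-almost everywhere, and by continuity everywhere. In particular,
\[
 d(x,x')=g(x')-g(x)=G(F(x'))-G(F(x))\le|F(x)-F(x')|.
\]

Together with Proposition~\ref{prop:F}, this shows that $F$ preserves
distances. Its image is complete and dense in $C$, so $F(X)=C$. Put
$I=F^{-1}$. From $F\circ\iota=\id_{\partial C}$ we get
$I|_{\partial C}=\iota$, and from $F_\#T=\cur C$ we get $I_\#\cur C=T$.
\end{proof}

\end{document}
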